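\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tv}{\mathrm{TV}}
\newcommand{\tent}{T_{\rm ENT}}
\newcommand{\ttrap}{T_{\rm TRAP}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hh}{\mathfrak h}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\toP}{\overset{\bbP}{\longrightarrow}}

\begin{document}
\title{Cutoff and a mixing time trichotomy in small-world networks}
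\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on the $d$-dimensional torus of side $n$ with independent long edges. Two vertices at distance $\ell$ are joined with probability proportional to $\ell^{-r}$, where $0\le r<d$, and the mean degree is fixed. We prove that for $d\geq3$ the walk has cutoff, uniformly in the starting point, at an entropic time of order $\log n$ that does not depend on $r$. This settles a conjecture of Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi. The entropic time competes with the time $(\log n)^{2/d}$ needed to leave the largest regions free of long edges, and three scenarios result: cutoff for $d\ge3$, mixing on the entropic scale without cutoff for $d=2$, and mixing dictated by these regions for $d=1$. From a typical starting point there is cutoff in every dimension. The main tool is the annealed law of many walks that uncover a common environment.
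\end{abstract}

\maketitle

\section{Introduction}
Adding a sparse set of random long edges to a lattice is a standard way to build a network with local geometry and small diameter \cite{NW,Kl}. The order of the mixing time of the random walk on such a network is known in several cases. On the cycle with uniformly placed long edges it is $\log^2 n$ \cite{AL}, and it drops to $\log n$ if the starting point is random \cite{EMPS}. Dyer, Galanis, Goldberg, Jerrum and Vigoda \cite{DGGJV} considered the two-dimensional torus, with an edge probability that decays as the power $r$ of the distance. They found a mixing time of order $\log n$ for $r<2$, and a polynomial one for $r>2$. Recently Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi \cite{BHSSS} treated the critical exponent $r=d$ in dimension $d\geq 3$, where the mixing time has order $\log n$ and there is no cutoff. They conjectured that for $d\ge3$ and every $r\in[0,d)$ cutoff does occur, at a logarithmic time. In this paper we prove the conjecture and identify the cutoff time. We also show that the restriction $d\geq3$ is necessary, but only because of a vanishing fraction of starting points.

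\subsection{The small-world network}
Fix an integer $d\ge1$ and a real $\lambda>0$. For $n\geq 3$ let $V=(\bbZ/n\bbZ)^d$ and $N=n^d$, and write $\|x-y\|$ for the graph distance on the torus. Let $q=q_n:V\times V\to[0,1]$ be symmetric and zero on the diagonal. The random graph $G$ consists of the nearest neighbour edges, called \emph{lattice edges}, and of \emph{long edges}: each pair $\{x,y\}$ carries a long edge independently with probability $q(x,y)$. A long edge may be parallel to a lattice edge, and edges are counted with multiplicity.

Write $q(x,A)=\sum_{y\in A}q(x,y)$. We assume that there are constants $\theta\in(0,1]$ and $c_q,C_q>0$ such that, for all $x,y\in V$ and $A\subset V$,
\begin{equation}\label{eq:q}
q(x,V)=\lambda,\qquad q(x,A)\le C_q\Big(\frac{|A|}N\Big)^{\theta},\qquad q(x,y)\ge \frac{c_q}N\ \text{ if }\|x-y\|\ge2.
\end{equation}
In particular $\max q\le C_qN^{-\theta}$. The main example is
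\begin{equation}\label{eq:power}
q(x,y)=Z_n\|x-y\|^{-r},\qquad x\neq y,\quad 0\le r<d,
\end{equation}
with $Z_n$ determined by $q(x,V)=\lambda$. Here $Z_n\asymp n^{r-d}$, and for given $|A|$ the sum $q(x,A)$ is largest on the points nearest to $x$. Hence \eqref{eq:q} holds with $\theta=1-r/d$. This remains true if adjacent pairs are excluded, or if the distance is replaced by an equivalent translation invariant one. The conjecture of \cite{BHSSS} concerns $\lambda=1$. The case $d=1$, $r=0$ is the Newman--Watts model.

Fix also $\alpha\in[0,1)$. The random walk $(X_t)$ stays put with probability $\alpha$, and otherwise crosses a uniformly chosen incident edge. Thus $\alpha=0$ is the simple random walk. We write $P=P_G$ for the transition matrix, $\bP^G_x$ and $\bE^G_x$ for the law and expectation of the walk started at $x$, and $\tau_A=\min\{t\geq0:X_t\in A\}$. With $\vol(A)=\sum_{x\in A}\deg(x)$, the stationary distribution is $\pi(x)=\deg(x)/\vol(V)$. Define
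\[
\cD_x(t)=\|P^t(x,\cdot)-\pi\|_\tv,\qquad \bar\cD(t)=\frac1N\sum_{x\in V}\cD_x(t),\qquad \cD(t)=\max_{x\in V}\cD_x(t).
\]
These are nonincreasing in $t$. Real times are rounded down. The law of $G$ is denoted by $\bbP$, and \emph{w.h.p.} means with $\bbP$-probability tending to $1$ as $n\to\infty$. Constants may depend on $d,\lambda,\alpha,\theta,c_q,C_q$, and inequalities are claimed for large $n$.

\subsection{Mixing from a typical vertex}
The local model of $G$ is the following random graph $\cT$. Start with a copy of $\bbZ^d$, rooted at its origin $o$. Give each vertex an independent Poisson$(\lambda)$ number of \emph{children}. Each child is joined to its parent by a long edge, and is the origin of a new copy of $\bbZ^d$. The vertices of the new copies, origins included, are treated in the same way. The walk on $\cT$ is defined as on $G$.

\begin{lemma}\label{le:avez}
There is a constant $\hh=\hh(d,\lambda,\alpha)\in[0,\infty)$ such that, for the walk on $\cT$ started at $o$,
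\[
-\frac1t\log P^t_\cT(o,X_t)\longrightarrow\hh\qquad\text{almost surely.}
\]
\end{lemma}

\begin{theorem}[Cutoff from a typical vertex]\label{th:typical}
Assume \eqref{eq:q} and let $d\geq1$. Then $\hh>0$. With $\tent=\hh^{-1}\log N$, for every $\beta>0$, $\beta\ne1$,
\[
\frac1N\sum_{x\in V}\big|\cD_x(\beta\tent)-\ind(\beta<1)\big|\toP0.
\]
\end{theorem}

Note that the \emph{entropic time} $\tent$ depends on $q$ only through $\lambda$.

\subsection{Mixing from an arbitrary vertex}
W.h.p.\ the graph contains cubes with order $\log N$ vertices and no long edge. The walk leaves such a trap in a time of order
\[
\ttrap=(\log N)^{2/d}.
\]
Our main result describes the outcome of the competition between $\tent$ and $\ttrap$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:q}. There are constants $c,C>0$ such that the following holds.
\begin{enumerate}
\item If $d\geq3$, then for every $\beta>0$, $\beta\neq1$,
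\[
\max_{x\in V}\big|\cD_x(\beta\tent)-\ind(\beta<1)\big|\toP0.
\]
\item If $d=2$, then $\cD(\beta\tent)\toP1$ for $\beta<1$, and for every $\beta>0$, w.h.p.
\[
e^{-C\beta}\le\cD(\beta\tent)\le2e^{-c\beta}.
\]
\item If $d=1$, then for every $\beta>0$, w.h.p.
\[
e^{-C\beta}\le\cD(\beta\log^2N)\le2e^{-c\beta}.
\]
\end{enumerate}
In particular, the walk has cutoff from the worst starting point if and only if $d\geq3$.
\end{theorem}

The three cases correspond to $\ttrap/\tent$ tending to zero, to a positive constant and to infinity. From any vertex the walk first needs a time $O(\ttrap)$ to find a typical region, and then a time $\tent$ to reach equilibrium. The second stage has a deterministic duration to leading order, while the first is truly random. Cutoff survives exactly when the first stage is negligible.

\begin{remark}
Case (1), applied to \eqref{eq:power}, proves the conjecture of \cite{BHSSS}. To our knowledge, both case (1) and Theorem \ref{th:typical} are new even for $r=0$. The orders of magnitude in cases (2) and (3) were known for the lazy walk, when $d=2$ by \cite{DGGJV} and when $d=1$, $r=0$ by \cite{AL}.
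\end{remark}

The proofs rest on three statements. The first says that entropy is produced on $G$ at the same rate as on $\cT$, for as long as there is room for it. By the \emph{annealed} law we mean the joint law of $G$ and the walk.

\begin{theorem}[Entropy production]\label{th:entropy}
Let $a>0$ satisfy $a\hh<1$, and set $t=\lfloor a\log N\rfloor$. Under the annealed law, with $X_0$ uniform on $V$ and independent of $G$,
\[
-\frac{\log P^t(X_0,X_t)}{\log N}\longrightarrow a\hh\qquad\text{in probability.}
\]
\end{theorem}

The second says that entropy production cannot slow down before equilibrium is reached. Let
\[
H(t)=-\sum_{x,y\in V}\pi(x)P^t(x,y)\log P^t(x,y)\in[0,\log N].
\]

\begin{lemma}\label{le:stall}
For every $\delta>0$ there is $\eta>0$ such that w.h.p., for all integers $t\geq0$,
\[
H(t+1)-H(t)\le\eta\quad\Longrightarrow\quad\bar\cD(t)\le\delta.
\]
\end{lemma}

The third says that vertices which behave as in Theorem \ref{th:typical} are quickly found from anywhere. Given $\e,\delta\in(0,1)$, put $T_\pm=\lfloor(1\pm\e)\tent\rfloor$ and
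\begin{equation}\label{eq:f}
f_G(z)=\max\Big\{\cD_z(T_+),\ \min_{|U|\le N^{1-\e/2}}P^{T_-}(z,V\setminus U)\Big\},\qquad \cW=\{z:f_G(z)\le\delta\}.
\end{equation}

\begin{theorem}[Escape from traps]\label{th:escape}
For all $\e,\delta\in(0,1)$ there is $C=C(\e,\delta)$ such that w.h.p.
\[
\max_{x\in V}\bP^G_x\big(\tau_\cW>C\,\ttrap\big)\le\delta.
\]
\end{theorem}

Most of the work goes into Theorems \ref{th:entropy} and \ref{th:escape}. Taking them for granted, we prove Lemma \ref{le:stall} and Theorem \ref{th:typical} in Section \ref{se:typical}, and Theorem \ref{th:main} in Section \ref{se:trich}. Lemma \ref{le:avez} and Theorem \ref{th:entropy} are proved in Section \ref{se:entropy}, which uses nothing from Sections \ref{se:typical} and \ref{se:trich}. Theorem \ref{th:escape} is proved in Section \ref{se:escape}, with the help of Theorem \ref{th:typical}.

We end with some comments on related work. The device behind Theorems \ref{th:entropy} and \ref{th:escape} is taken from the analysis of regenerating digraphs by Caputo and Quattropani \cite[Lemmas 4.1 and 4.2]{CQ}; see also \cite{BCS}. They read the $K$-th moment of a quenched quantity, with $K$ logarithmic, as a probability for $K$ walks that uncover one environment in turn. Section \ref{se:escape} follows this scheme. Section \ref{se:entropy} pushes it to $K=N^\kappa$ walks, for any $\kappa<1$, and recovers the entropy from the number of their distinct endpoints. Our trichotomy is also modelled on theirs, with the escape from traps in the role of the competing mechanism.

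Cutoff at an entropic time is known for many sparse random graphs; see \cite{BLPS,BCS}, and \cite{SY} for preferential attachment. The closest result is that of Hermon, Sly and Sousi \cite{HSS}, who add a uniform perfect matching to a graph of bounded degree. There every vertex has a long edge, so there are no traps, and the long edges ignore the geometry. Lemma \ref{le:stall} uses the relation between entropy increments and total variation from \cite{KV,BDKY}. Ozawa \cite{Oz} used entropy increments to prove cutoff on Ramanujan graphs. Lemma \ref{le:avez} is an instance of the entropy theory of stationary random graphs \cite{BC}.

Our method gives no quantitative bound on the cutoff window, and it does not cover $r=d$. It would also be interesting to find the limit profiles in cases (2) and (3).

\section{Cutoff from a typical vertex}\label{se:typical}

\subsection{Degrees}
We use the Efron--Stein inequality in the following form. If $G^{+e}$ and $G^{-e}$ denote $G$ with the long edge $e$ switched on and off, then
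\begin{equation}\label{eq:ES}
\operatorname{Var}F(G)\le\sum_{e=\{x,y\}}q(x,y)\,\bbE\big[(F(G^{+e})-F(G^{-e}))^2\big].
\end{equation}

\begin{lemma}\label{le:degrees}
There are constants $C_0,C_1$ such that w.h.p.
\begin{enumerate}
\item[(i)] $\sum_x\deg(x)^2\le C_0N$;
\item[(ii)] $\max_x\deg(x)\le\log^2N$;
\item[(iii)] every set $A$ with $|A|\le\log^2N$ spans at most $C_1|A|$ long edges.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of long edges at a vertex is a sum of independent Bernoulli variables of total mean $\lambda$, so it has bounded exponential moments. This gives (ii), and shows that $\sum_x\deg(x)^2$ has mean $O(N)$. Its variance is $O(N)$ by \eqref{eq:ES}, which gives (i). Take $C_1=\lceil4/\theta\rceil$. A given set of $j\le\log^2N$ vertices spans $C_1j$ or more long edges with probability at most $(j^2\max q)^{C_1j}\le N^{-2j}$. A union bound gives (iii).
\end{proof}

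On the event (i) we have $\vol(V)\le C_0N$. Moreover, by Cauchy--Schwarz, every $g:V\to[0,1]$ satisfies
\begin{equation}\label{eq:CS}
\sum_x\pi(x)g(x)\le\frac1N\sum_x\deg(x)g(x)\le\Big(\frac{C_0}N\sum_xg(x)\Big)^{1/2}.
\end{equation}

\subsection{Proof of Lemma \ref{le:stall}}
To include the case $\alpha=0$ we work on the double cover $\hat G$. Its vertex set is $\hat V=V\times\{0,1\}$, and each edge $\{x,y\}$ of $G$ has the two lifts $\{(x,0),(y,1)\}$ and $\{(x,1),(y,0)\}$. Write $\partial A$ for the edge boundary of a set $A$. Because of the traps, $\hat G$ is not an expander. We show instead that large sets expand, by a counting argument of the kind used in \cite{AL,KRS}, and then discard a small set, as in \cite{Kr,EMPS}.

Fix $\xi\in(0,1/2)$. We claim that there is $\gamma>0$ such that w.h.p.
\begin{equation}\label{eq:macro}
|\partial A|\geq\gamma N\qquad\text{for all }A\subset\hat V\text{ with }\xi N\le|A|\le N.
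\end{equation}
The lifts of the lattice edges form a graph with $2dN$ edges and at most two components. A set is therefore determined by its lattice boundary up to four choices, and at most $4(2de/\gamma)^{\gamma N}$ sets have a lattice boundary smaller than $\gamma N$.

Fix such a set $A$ with $\xi N\le |A|\le N$, and let $a_0,a_1$ be the sizes of its two layers. The number of ordered pairs $(x,y)$ such that exactly one of $(x,0),(y,1)$ lies in $A$ is
\[
N|A|-2a_0a_1\ge N|A|-|A|^2/2\geq \xi N^2/2.
\]
So for at least $\xi N^2/5$ unordered pairs at distance at least two, a long edge would have a lift in $\partial A$. By \eqref{eq:q} and the Chernoff bound, at least $c_q\xi N/10$ of these edges are present, except with probability $e^{-c_q\xi N/40}$. For small $\gamma$, a union bound proves \eqref{eq:macro}.

Assume \eqref{eq:macro}. Let $B$ be a largest set with $|B|\le N$ and $|\partial B|\le\gamma|B|/2$, possibly empty. Then $|B|<\xi N$, and
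\begin{equation}\label{eq:core}
|\partial A|\geq\tfrac\gamma2|A\setminus B|\qquad\text{whenever }|A|\le N.
\end{equation}
Indeed, for $|A|\geq\xi N$ this follows from \eqref{eq:macro}. If $|A|<\xi N$ and $A\not\subset B$, the maximality of $B$ gives $|\partial A|+|\partial B|\ge|\partial(A\cup B)|>\gamma|A\cup B|/2$, and \eqref{eq:core} follows again. Applying \eqref{eq:core} to each level set of a function $F:\hat V\to\mathbb R$, or to its complement, and integrating over the level, we obtain
\begin{equation}\label{eq:poincare}
\sum_{u,v\in\hat V\setminus B}|F(u)-F(v)|\le\frac{8N}\gamma\sum_{\{u,v\}\in E(\hat G)}|F(u)-F(v)|.
\end{equation}
By summing over coordinates, the same bound holds when $F$ takes values in the probability measures on $V$ and differences are measured in total variation.

Take $F(x,0)=P^t(x,\cdot)$ and $F(z,1)=P^{t+1}(z,\cdot)$. The stationarity of $\pi$ gives
\[
H(t+1)-H(t)=\sum_{z,x}\pi(z)P(z,x)\sum_yP^t(x,y)\log\frac{P^t(x,y)}{P^{t+1}(z,y)}.
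\]
Suppose that this is at most $\eta$. Each oriented edge of $G$ contributes $(1-\alpha)/\vol(V)$ to $\pi(z)P(z,x)$. Hence the inequalities of Pinsker and Jensen give
\[
\sum_{\{u,v\}\in E(\hat G)}\|F(u)-F(v)\|_\tv\le\frac{\vol(V)}{1-\alpha}\sqrt\eta.
\]
On the event (i), it follows from \eqref{eq:poincare} that
\[
\frac1{N^2}\sum_{x,y\in V}\|P^t(x,\cdot)-P^t(y,\cdot)\|_\tv\le2\xi+\frac{8C_0\sqrt\eta}{\gamma(1-\alpha)}=:\xi'.
\]
Since $\cD_x(t)\le\sum_y\pi(y)\|P^t(x,\cdot)-P^t(y,\cdot)\|_\tv$, the bound \eqref{eq:CS} yields $\bar\cD(t)\le\sqrt{C_0\xi'}$. It remains to choose first $\xi$ and then $\eta$ small enough. \qed

\subsection{Proof of Theorem \ref{th:typical}}
Let $a\hh<\kappa<1$ and $t=\lfloor a\log N\rfloor$. The set $U_x=\{y:P^t(x,y)\geq N^{-\kappa}\}$ has at most $N^\kappa$ elements. By Theorem \ref{th:entropy},
\begin{equation}\label{eq:small}
\frac1N\sum_xP^t(x,U_x)\toP1,
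\end{equation}
while w.h.p.\ $\max_x\pi(U_x)=o(1)$ by \eqref{eq:CS}. Therefore
\begin{equation}\label{eq:lower}
\bar\cD(a\log N)\toP1\qquad\text{whenever }a\hh<1.
\end{equation}

Let $\eta$ be given by Lemma \ref{le:stall} for $\delta=1/2$, and take $a=2/\eta$. Since $0\le H\le\log N$, some increment of $H$ before time $a\log N$ is at most $\eta$. So w.h.p.\ $\bar\cD(a\log N)\le1/2$, and \eqref{eq:lower} forces $\hh\geq\eta/2>0$. The case $\beta<1$ of the theorem is now \eqref{eq:lower}.

Fix $\beta>1$ and $\delta>0$, and take the corresponding $\eta$ in Lemma \ref{le:stall}. For a small $\e>0$ let $t_1=\lfloor(1-\e)\tent\rfloor$. By Theorem \ref{th:entropy} and \eqref{eq:CS},
\[
\sum_x\pi(x)\,\bP^G_x\big(P^{t_1}(x,X_{t_1})>N^{-1+2\e}\big)\toP0.
\]
Hence w.h.p.\ $H(t_1)\geq(1-3\e)\log N$. There are at least $(\beta-1)\tent$ increments of $H$ between the times $t_1$ and $\beta\tent$, and their sum is at most $3\e\log N$. One of them is thus at most $3\e\hh/(\beta-1)$, which is less than $\eta$ if $\e$ is small. By Lemma \ref{le:stall} and monotonicity, w.h.p.\ $\bar\cD(\beta\tent)\le\delta$. \qed

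\section{Trichotomy for the worst starting point}\label{se:trich}
Here we prove Theorem \ref{th:main}. Fix $\e,\delta\in(0,1)$, and let $s=\lceil C(\e,\delta)\ttrap\rceil$ with the constant of Theorem \ref{th:escape}. The strong Markov property at $\tau_\cW$ and the monotonicity of $\cD_z$ show that w.h.p.
\begin{equation}\label{eq:upper}
\cD(T_++s)\le2\delta.
\end{equation}

\subsection{The case $d\geq3$}
Now $s=o(\tent)$, so \eqref{eq:upper} with $\e<\beta-1$ proves the statement for $\beta>1$.

For $\beta<1$ take $\e=1-\beta$. For each $z\in\cW$ choose $U_z$ with $|U_z|\le N^{1-\e/2}$ and $P^{T_-}(z,U_z)\geq1-\delta$. Fix $x\in V$. With $\bP^G_x$-probability at least $1-2\delta$, the walk hits a vertex $z\in\cW$ by time $s$, and lies in $U_z$ exactly $T_-$ steps later. In that case $z$ is within distance $s$ of $x$ in $G$, and $X_{T_-}$ is within distance $s$ of $U_z$. By Lemma \ref{le:degrees}(ii), this confines $X_{T_-}$ to a set that depends only on $G$ and $x$ and has size at most
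\[
(1+\log^2N)^{2s}N^{1-\e/2}=N^{1-\e/2+o(1)}.
\]
By \eqref{eq:CS} its stationary mass is $o(1)$. Thus w.h.p.\ $\min_x\cD_x(T_-)\geq1-3\delta$. Since $\delta$ is arbitrary, case (1) follows.

\subsection{The cases $d\le2$}
Now $\tent=O(\ttrap)$. Taking $\e=1/2$ and $\delta=1/8$ in \eqref{eq:upper}, we get a time $t_0=O(\ttrap)$ such that w.h.p.\ $\cD(t_0)\le1/4$. The inequality $\cD(jt_0)\le(2\cD(t_0))^j$, see \cite[Chapter 4]{LP}, gives the upper bounds in (2) and (3). The first statement of (2) follows from Theorem \ref{th:typical}.

For the lower bounds let $\ell=\lfloor(\log N/4\lambda)^{1/d}\rfloor$, and place $\lfloor n/\ell\rfloor^d$ disjoint cubes of side $\ell$ in $V$. Call a cube \emph{empty} if no long edge touches it. This has probability at least $e^{-2\lambda\ell^d}\geq N^{-1/2}$. The probability that two given cubes are both empty exceeds the product of their probabilities by a factor of at most $\exp(2\ell^{2d}\max q)=1+o(1)$. By Chebyshev's inequality, w.h.p.\ some cube $Q$ is empty.

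The walk killed on leaving $Q$ is a lattice walk. Its principal eigenfunction is a product of sines, with eigenvalue at least $1-5\ell^{-2}$. Starting at a point $x$ where this eigenfunction is maximal, we get
\[
\cD_x(t)\geq\bP^G_x(\tau_{V\setminus Q}>t)-\pi(Q)\geq(1-5\ell^{-2})^t-o(1).
\]
Since $\ell^2\asymp\ttrap$, the lower bounds in (2) and (3) follow.

These bounds show that $\cD$ falls below $1/4$ at a time $O(\ttrap)$, and yet stays bounded away from zero at every fixed multiple of $\ttrap$. This excludes cutoff. \qed

\section{Entropy from many annealed walks}\label{se:entropy}

\subsection{Proof of Lemma \ref{le:avez}}
View $\cT$ as a rooted graph whose lattice edges remember their direction, forgetting which end of a long edge is the parent. Attach independent uniform marks to the vertices, to rule out symmetries. For every nonnegative function $F$ of a graph with two distinguished vertices,
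\[
\bbE\sum_{y\sim o}F(\cT,o,y)=\bbE\sum_{y\sim o}F(\cT,y,o).
\]
For lattice edges this is translation invariance. For long edges, Mecke's formula shows that each side equals $\lambda$ times the mean of $F$ on two independent copies of $\cT$ joined at their roots.

Hence, once the law of $\cT$ is biased by $\deg(o)$, the rooted graphs $(\cT,X_t)$ form a stationary Markov chain. The variables $-\log P_\cT^{t-s}(X_s,X_t)$, $s<t$, are nonnegative and subadditive. For $t-s=1$ their mean is at most the mean of $\log(1+\deg(o))$, which is finite. By Kingman's theorem, the limit in the lemma exists almost surely, and it is finite and shift invariant.

An invariant random variable of a stationary Markov chain is a function of the initial state, and this function is almost surely unchanged by one step. So the limit is a function of $(\cT,o)$ that does not change when $o$ is moved to a lattice neighbour. The biased and unbiased laws are equivalent. Under the latter, the graphs hanging from the vertices of the root copy form an i.i.d.\ field indexed by $\bbZ^d$, which is ergodic under translations. The limit is therefore constant. \qed

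\subsection{Coupling polynomially many walks}

\begin{lemma}\label{le:coupling}
Fix $a>0$ and $\kappa\in(0,1)$, and let $t\le a\log N$ and $1\le K\le N^\kappa$. Let $X^1,\dots,X^K$ be walks of length $t$ on $G$, started at a common uniform vertex $x$ and independent given $(G,x)$. Let $Y^1,\dots,Y^K$ be walks of length $t$ on $\cT$, started at $o$ and independent given $\cT$. One can couple the two systems, and declare some indices \emph{clean}, so that $\max_j\bbP(j\text{ is not clean})=o(1)$ and
\begin{equation}\label{eq:pattern}
X^i_s=X^j_{s'}\iff Y^i_s=Y^j_{s'}\qquad\text{for all clean }i,j\text{ and all }s,s'\le t.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Labels.} Give each vertex $u$ of $\cT$ a label $\phi(u)\in V$. The label $x=\phi(o)$ is uniform. On each copy of $\bbZ^d$, the map $\phi$ is a translation followed by reduction modulo $n$. The children of $u$ receive independent labels with law $q(\phi(u),\cdot)/\lambda$. Thus the numbers of children of $u$ with label $y$, for $y\in V$, are independent Poisson variables with means $q(\phi(u),y)$. The walks $Y^j$ do not look at the labels.

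\emph{Construction of $G$.} We build the long edges of $G$ as the union of two independent layers. A pair belongs to the \emph{main} layer with probability $1-e^{-q}$, and to the \emph{auxiliary} layer with probability $1-(1-q)e^q\le q^2$, where $q$ is evaluated at that pair. The union then contains it with probability $q$. Sample the auxiliary layer first, independently of everything else.

Run $Y^1,\dots,Y^K$ one after the other. When a vertex $u$ is visited for the first time, \emph{open} it, that is, reveal its children and their labels. At that moment decide every still undecided pair $\{\phi(u),y\}$: it belongs to the main layer if and only if $u$ has a child with label $y$. Call $u$ \emph{faithful} if $\phi$ maps the edges at $u$ bijectively onto the edges of $G$ at $\phi(u)$. Whether this holds is known as soon as $u$ is opened.

The walk $X^j$ copies the steps of $\phi(Y^j)$ until $Y^j$ reaches a vertex that is not faithful, and is then suspended. At the end, the undecided pairs and the remaining steps of the suspended walks are sampled afresh. Given the past, each pair is decided with the correct probability, and each step of each $X^j$ is a step of the walk on $G$ from a vertex whose edges are all known. So $(G,x,X^1,\dots,X^K)$ has the required law.

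\emph{Clean indices.} Let $\cR_j$ consist of the vertices visited by $Y^j$ and their children, and let $\cR=\bigcup_j\cR_j$. Declare $j$ clean if no vertex of $\cR_j$ shares its label with another vertex of $\cR$, and no label visited by $Y^j$ is touched by the auxiliary layer.

Let $j$ be clean and let $u$ be visited by $Y^j$. Suppose that a pair $\{\phi(u),y\}$ belongs to the main layer. If it was decided at $u$, then $u$ has a child labelled $y$. Otherwise it was decided at a vertex labelled $y$ that has a child labelled $\phi(u)$, and this child must be $u$. Conversely, both ends of a long edge of $\cT$ at $u$ lie in $\cR_j$, so no other vertex of $\cR$ carries their labels. The parent is opened before the child, so the image of this edge is decided at the parent, and is present. Distinct long edges at $u$ have distinct images. Hence $u$ is faithful. It follows that $X^j=\phi(Y^j)$ for clean $j$, and \eqref{eq:pattern} holds.

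\emph{Probability of being clean.} The auxiliary layer touches a given vertex with probability at most $\lambda\max q$. So it touches a label visited by $Y^j$ with probability $O(tN^{-\theta})$.

With probability $1-o(1)$, every opened vertex has at most $\log^2N$ children. Condition on the unlabelled graph $\cT$ and on the walks $Y^1,\dots,Y^K$, and assume this bound. Then
\[
|\cR_j|\le(t+1)(1+\log^2N),\qquad|\cR|\le K(t+1)(1+\log^2N).
\]
Fix $u\in\cR_j$. The vertices of $\cR$ in the copy of $u$ lie within distance $t$ of its origin. As $2t<n$, they have distinct labels. Every other vertex of $\cR$ lies beyond one of at most $1+(2t+1)^d\log^2N$ long edges leaving this copy.

Let $\{w,w'\}$ be such an edge, with $w$ in the copy of $u$. The kernel $q/\lambda$ is symmetric and stochastic, and $\phi(o)$ is uniform, so the labelling can equally be generated starting from any copy. Thus, given all labels on the side of $w'$, the label $\phi(w)$ has law $q(\phi(w'),\cdot)/\lambda$. Moreover $\phi(u)-\phi(w)$ is fixed. By \eqref{eq:q}, the probability that $\phi(u)$ is the label of a vertex of $\cR$ on the side of $w'$ is at most $\lambda^{-1}C_q(|\cR|/N)^\theta$. Summing over the edges and over $u\in\cR_j$ gives a bound $(\log N)^{O(1)}N^{-\theta(1-\kappa)}=o(1)$.
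\end{proof}

\subsection{Proof of Theorem \ref{th:entropy}}
Fix $\kappa\in(0,1)$ and let $K=\lfloor N^\kappa\rfloor$. The expected number of distinct values among $K$ independent samples from a law $\mu$ is
\[
K\sum_y\mu(y)\,g_K(\mu(y)),\qquad\text{where}\quad g_K(p)=\frac1K\sum_{i=0}^{K-1}(1-p)^i.
\]
In the coupling of Lemma \ref{le:coupling}, the numbers of distinct points among $X^1_t,\dots,X_t^K$ and among $Y^1_t,\dots,Y^K_t$ differ by at most the number of indices that are not clean. Taking expectations and dividing by $K$,
\begin{equation}\label{eq:birthday}
\bbE\,g_K\big(P^t_G(x,X^1_t)\big)=\bbE\,g_K\big(P^t_\cT(o,Y^1_t)\big)+o(1).
\end{equation}
The function $g_K$ is decreasing, takes values in $[0,1]$, and satisfies $g_K(c/K)\to(1-e^{-c})/c$ for each $c>0$. So for random variables $p_N\in[0,1]$, we have $\bbE g_K(p_N)\to1$ if and only if $Kp_N\to0$ in probability. Likewise, $\bbE g_K(p_N)\to0$ if and only if $Kp_N\to\infty$ in probability.

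By Lemma \ref{le:avez}, $P^t_\cT(o,Y^1_t)=N^{-a\hh+o(1)}$ in probability. Thus \eqref{eq:birthday} shows that $N^\kappa P^t_G(x,X^1_t)$ tends in probability to $0$ if $\kappa<a\hh$, and to $\infty$ if $\kappa>a\hh$. Since $a\hh<1$, we may let $\kappa$ approach $a\hh$ from above, and also from below if $\hh>0$. If $\hh=0$ the lower bound is trivial. \qed

\section{Escape from traps}\label{se:escape}
Throughout this section $\e,\delta\in(0,1)$ are fixed, and $f_G$ and $\cW$ are as in \eqref{eq:f}.

\subsection*{Strategy of proof}
A union bound over the starting point $x$ needs an error probability $o(1/N)$. However, Theorem \ref{th:typical} gives no rate, and membership in $\cW$ depends on the whole graph. We therefore run $K\asymp\log N$ annealed walks from $x$, each until it finds a new vertex. The explored set turns out to have order $K$ unexplored neighbours. We then expose all of $G$ except the undecided long edges at these neighbours. Those edges are independent of the exposed graph, so one of them is very likely to land in a typical region. A stability estimate shows that this region is still typical once the edges are put in.

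\subsection{Stability under local changes}
For an integer $k\geq1$, let $T=k+T_+$ and $\rho_G(y,M)=\bP^G_y(\tau_M\le T)$. Reversibility gives $\sum_yP^j(y,z)\le\deg(z)$ for all $j$, and hence
\begin{equation}\label{eq:hit}
\sum_{y\in V}\rho_G(y,M)\le(T+1)\vol_G(M).
\end{equation}
Define
\[
\psi_G(y)=\bE^G_y[f_G(X_k)]+\bP^G_y(X_j=y\text{ for some }k\le j\le T),\qquad\Psi(G)=\frac1N\sum_y\psi_G(y).
\]

\begin{lemma}\label{le:stable}
Let $G'$ be obtained from $G$ by deleting some long edges that have both ends in $M$. Then, for all $z\in V$,
\begin{align}
|f_G(z)-f_{G'}(z)|&\le\bP^{G'}_z(\tau_M\le T_+)+\vol_G(M)/N,\label{eq:stabf}\\
|\Psi(G)-\Psi(G')|&\le3(T+1)\vol_G(M)/N.\label{eq:stabpsi}
\end{align}
\end{lemma}
\begin{proof}
The walks on $G$ and $G'$ can be coupled so as to agree up to time $\tau_M$. The two stationary distributions are within $\vol_G(M)/N$ of each other in total variation. This proves \eqref{eq:stabf}. The same coupling, with \eqref{eq:stabf} applied at time $k$, gives
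\[
|\psi_G(y)-\psi_{G'}(y)|\le2\rho_G(y,M)+\vol_G(M)/N.
\]
Now average over $y$ and use \eqref{eq:hit}.
\end{proof}

\begin{lemma}\label{le:Psi}
For every $\eta>0$ there is $k$ such that w.h.p.\ $\Psi(G)\le\eta$.
\end{lemma}
\begin{proof}
By Theorem \ref{th:typical} and by \eqref{eq:small} with $\kappa=1-\e/2$, we have $N^{-1}\sum_zf_G(z)\toP0$. The first term of $\psi_G$ has average at most $N^{-1}\sum_z\deg(z)f_G(z)$. By \eqref{eq:CS} this average tends to zero in probability, and being bounded it does so in mean.

By Lemma \ref{le:coupling} with $K=1$, the mean of the average of the second term is at most $o(1)$ plus the probability that the walk on $\cT$ visits $o$ at some time $j\geq k$. This walk is transient. Indeed, almost surely $P_\cT^j(o,X_j)\le e^{-\hh j/2}$ for all large $j$, while the events $\{X_j=o,\ P^j_\cT(o,o)\le e^{-\hh j/2}\}$ have summable probabilities because $\hh>0$.

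Thus $\limsup_n\bbE\Psi(G)\le\eta/2$ if $k$ is large. Finally, \eqref{eq:ES} and \eqref{eq:stabpsi} give $\operatorname{Var}\Psi(G)=O(T^2/N)=o(1)$.
\end{proof}

\subsection{Exit times from small sets}
The next proof uses the level set argument of Benjamini and Kozma \cite{BK}.

\begin{lemma}\label{le:exit}
Let $|S|\le\log^2N$, and suppose that every $A\subset S$ spans at most $C_1|A|$ long edges. Then $\max_x\bE^G_x[\tau_{V\setminus S}]\le C\vol(S)^{2/d}$ for a constant $C$.
\end{lemma}
\begin{proof}
Let $A\subset S$ be nonempty. By the Loomis--Whitney inequality, $A$ meets at least $|A|^{1-1/d}$ lattice lines in some direction. It contains none of them, because $|A|<n$. Hence $|\partial A|\geq|A|^{1-1/d}$. Also $\vol(A)\le|\partial A|+2(d+C_1)|A|$. Together these give
\begin{equation}\label{eq:iso}
|\partial A|\geq c\vol(A)^{1-1/d}.
\end{equation}

Let $u(x)=\bE^G_x[\tau_{V\setminus S}]$. For $x\in S$ we have $\sum_{y\sim x}(u(x)-u(y))=\deg(x)/(1-\alpha)$. For $0<h\le\max u$, sum this identity over $A_h=\{u\geq h\}\subset S$. We find that the drops of $u$ along the edges of $\partial A_h$, which are all positive, add up to $\vol(A_h)/(1-\alpha)$. So at least half of these drops are at most
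\[
\Delta_h=\frac{2\vol(A_h)}{(1-\alpha)|\partial A_h|}\le C\vol(S)^{1/d}.
\]
If $h-\Delta_h>0$, it follows that $\vol(A_{h-\Delta_h})\geq\vol(A_h)+|\partial A_h|/2$. By \eqref{eq:iso}, the quantity $\vol(A_h)^{1/d}$ then increases by at least a positive constant when $h$ is replaced by $h-\Delta_h$. Starting from $h=\max u$, we therefore reach $h\le0$ after $O(\vol(S)^{1/d})$ such replacements, each of size $O(\vol(S)^{1/d})$.
\end{proof}

\subsection{Proof of Theorem \ref{th:escape}}
By the Markov property, it is enough to find constants $c,C>0$, depending on $\e$ and $\delta$, such that w.h.p.
\begin{equation}\label{eq:goal}
\min_{x\in V}\bP^G_x(\tau_\cW\le C\ttrap)\geq c.
\end{equation}

Choose $\eta>0$ with $\sqrt{2\eta}\le\delta/8$ and $C_q(2\eta)^{\theta/2}\le\lambda/4$, and take $k$ from Lemma \ref{le:Psi}. Let $\cG$ be the event that $\Psi(G)\le\eta$ and that properties (ii) and (iii) of Lemma \ref{le:degrees} hold. Then $\bbP(\cG)\to1$. Set
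\[
p=\tfrac12\lambda e^{-\lambda},\qquad b=4\lambda+1,\qquad c_1=p^2/64,\qquad D=32(4d+2b)/p^2,
\]
\[
K=\lceil2c_1^{-1}\log N\rceil,\qquad c_2=2^{-k-1}(1-\alpha)^2D^{-2},\qquad s=\lceil C_2K^{2/d}\rceil.
\]
Here $C_2$ is so large that the bound of Lemma \ref{le:exit} is at most $s/2$ whenever $\vol(S)\le2(d+b)K$. Define
\[
\cZ=\{w\in V:\bP^G_w(\tau_\cW\le k+2)\geq c_2\}.
\]
We shall prove that, for every $x\in V$,
\begin{equation}\label{eq:moment}
\bbE\big[\ind_\cG\,\bP^G_x(\tau_\cZ>s)^K\big]\le4e^{-2c_1K}.
\end{equation}
By Markov's inequality, the event $\cG\cap\{\bP^G_x(\tau_\cZ>s)\geq e^{-c_1}\}$ then has probability at most $4e^{-c_1K}\le4N^{-2}$. A union bound over $x$ shows that w.h.p.\ $\bP^G_x(\tau_\cW\le s+k+2)\geq c_2(1-e^{-c_1})$ for all $x$, which is \eqref{eq:goal}.

The left side of \eqref{eq:moment} is the annealed probability that $\cG$ holds and that $K$ independent walks from $x$ all avoid $\cZ$ up to time $s$. We generate the graph and the walks together.

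\smallskip
\emph{Conventions.} To \emph{open} a vertex $v$ means to sample all undecided pairs that contain $v$. The other end of an edge found in this way is its \emph{far end}. Suppose that $F$ contains all previously opened vertices and that $q(v,F)\le\lambda/3$. Then, given the past,
\begin{equation}\label{eq:trial}
\bbP(\text{exactly one edge is found, with far end outside }F)\geq\tfrac23\lambda\prod_y(1-q(v,y))\geq p.
\end{equation}
This bound will only be used when the decided pairs at $v$ are those joining $v$ to opened vertices.

We \emph{abandon} the construction as soon as the openings have produced more than $bK$ edges in total, or the exposed pairs have no completion in $\cG$. At most $2K$ vertices will be opened. The number $\xi$ of edges found at one opening satisfies $\bbE[e^\xi\mid\text{past}]\le e^{2\lambda}$. So the first cause of abandonment has probability at most $e^{4\lambda K-bK}=e^{-K}$. The second never occurs on $\cG$. In the Chernoff bounds below, trials after abandonment are replaced by independent coins. Whatever is left of the graph and of the walks is sampled at the end.

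\smallskip
\emph{Step 1: exploration by $K$ walks.} Let $S$ be the set of opened vertices, initially empty. For $i=1,\dots,K$, run the $i$-th walk from $x$ until it is outside $S$, or until time $s$. In the first case, open the vertex that it has reached. Thus every vertex of $S$ is visited by one of the walks by time $s$.

As long as the construction is not abandoned, $S$ satisfies the hypotheses of Lemma \ref{le:exit}, and $\vol(S)\le2(d+b)K$. Hence each walk leaves $S$ by time $s$ with conditional probability at least $1/2$.

If an opening produces exactly one edge, and its far end is at torus distance more than $K$ from all earlier marks, call this far end a \emph{mark}. Only $(\log N)^{O(1)}$ vertices are excluded. So by \eqref{eq:q} and \eqref{eq:trial}, each walk creates a mark with conditional probability at least $p/2$. Except with probability $e^{-pK/16}$, either the construction is abandoned or there are at least $pK/4$ marks.

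Let $S$ now denote the final set. For each mark $y$, let $v$ be the first point of $y,\,y+e_1,\,y+2e_1,\dots$ outside $S$, where $e_1$ is the first unit vector. Since $|S|\le K$, distinct marks give distinct points $v$. Call $B$ the set of these points, so that
\[
B\cap S=\emptyset,\qquad pK/4\le|B|\le K.
\]
Each $v\in B$ has a neighbour $w(v)\in S$. If $v=y$, it is the vertex whose opening produced $y$, and otherwise it is $v-e_1$. A vertex of $S$ equals $w(v)$ for at most two points $v$.

\smallskip
\emph{Step 2: the rest of the environment.} Expose all undecided pairs that have no end in $B$. Let $G^-$ consist of the lattice edges and all long edges exposed so far. The pairs $\{v,y\}$ with $v\in B$ and $y\notin S$ are still undecided, and keep their original product law.

If the construction is not abandoned, then $G^-$ can be completed to a graph in $\cG$ by adding edges at $B$. In that graph, the ends of the added edges form a set of volume $O(\log^5N)$. Hence all degrees of $G^-$ are at most $\log^2N$, and $\Psi(G^-)\le2\eta$ by \eqref{eq:stabpsi}. The set
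\[
F_0=\{y:\psi_{G^-}(y)>\sqrt{2\eta}\}
\]
then has at most $\sqrt{2\eta}\,N$ elements, so $q(v,F_0)\le\lambda/4$ for every $v$.

Call two vertices $y,z$ \emph{close} if
\[
\max\{\rho_{G^-}(y,\{z\}),\,\rho_{G^-}(z,\{y\})\}\geq\log^{-2}N.
\]
Every vertex is close to itself. By \eqref{eq:hit}, and because a walk of length $T$ visits at most $T+1$ points, each vertex is close to at most $\log^6N$ vertices. Write $\cN(A)$ for the set of vertices close to some vertex of $A$.

\smallskip
\emph{Step 3: the edges at $B$.} Open the vertices of $B$ one at a time. Let $M$ consist of $B$ and the far ends found so far in this step, so that $|M|\le(b+1)K$. In the next two definitions, $M$ is taken just before the opening.

A vertex $v\in B$ \emph{succeeds} if its opening produces exactly one edge, whose far end $y(v)$ lies outside $F_0\cup\cN(\cN(M))$. By \eqref{eq:q} and \eqref{eq:trial}, this has conditional probability at least $p$. So, except with probability $e^{-p^2K/32}$, either the construction is abandoned or at least $p^2K/8$ vertices succeed.

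A new edge is a \emph{collision} if its far end lies in $\cN(M)$. The number $\xi$ of collisions at one opening is a sum of independent Bernoulli variables of total mean at most $N^{-\theta/2}$. Hence $\bbE[N^{\theta\xi/2}\mid\text{past}]\le e$. The probability of $\sqrt K$ or more collisions in total is thus at most $e^KN^{-\theta\sqrt K/2}\le e^{-K}$.

A successful $v$ is \emph{spoiled} if a far end found later is close to $y(v)$. Such a far end belongs to a collision. It spoils only one vertex: if it were close to both $y(v)$ and $y(v')$, with $v'$ opened after $v$, then $y(v')$ would lie in $\cN(\cN(\{y(v)\}))$. So, outside the exceptional event, fewer than $\sqrt K$ vertices are spoiled.

Finally $\vol_G(S\cup B)\le(4d+2b)K$, so at most $p^2K/32$ vertices of $S\cup B$ have degree larger than $D$. Each of them equals $v$ or $w(v)$ for at most two $v\in B$.

The four exceptional events above have total probability at most $4e^{-2c_1K}$. On $\cG$ and outside these events, the inequality $p^2K/8>p^2K/16+\sqrt K$ provides a successful, unspoiled $v\in B$ such that $v$ and $w=w(v)$ both have degree at most $D$.

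\smallskip
\emph{Step 4: the vertex $w$ belongs to $\cZ$.} Let $y=y(v)$, and let $M$ be the final set of Step 3. The graphs $G$ and $G^-$ differ only in edges with both ends in $M$, and $y$ has exactly one more edge in $G$ than in $G^-$. No other vertex of $M$ is close to $y$, so
\[
\rho_{G^-}(y,M\setminus\{y\})\le|M|\log^{-2}N=o(1).
\]
By \eqref{eq:stabf} and the Markov property at time $k$,
\[
\bE^{G^-}_y[f_G(X_k)]\le\psi_{G^-}(y)+\rho_{G^-}(y,M\setminus\{y\})+o(1)\le\delta/4.
\]
Therefore, with $\bP^{G^-}_y$-probability at least $1/2$, the path $X_0,\dots,X_k$ avoids $M\setminus\{y\}$ and ends in $\cW$. Along such a path, each transition probability in $G$ is at least half of the corresponding one in $G^-$. Hence $\bP^G_y(X_k\in\cW)\geq2^{-k-1}$.

From $w$, the walk on $G$ moves to $v$ and then to $y$ with probability at least $(1-\alpha)^2D^{-2}$. So $w\in\cZ$. As $w\in S$, one of the $K$ walks visits $\cZ$ by time $s$. This proves \eqref{eq:moment}, and with it the theorem. \qed

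\begin{thebibliography}{99}

\bibitem{AL} L.~Addario-Berry and T.~Lei. The mixing time of the Newman--Watts small-world model. \emph{Adv. in Appl. Probab.} 47, 2015.

\bibitem{BHSSS} Z.~Baran, J.~Hermon, A.~\v{S}arkovi\'c, A.~Sly and P.~Sousi. Random walk on the small-world network model in 3 or more dimensions. arXiv:2609.12056, 2026.

\bibitem{BC} I.~Benjamini and N.~Curien. Ergodic theory on stationary random graphs. \emph{Electron. J. Probab.} 17, 2012.

\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.

\bibitem{BK} I.~Benjamini and G.~Kozma. A resistance bound via an isoperimetric inequality. \emph{Combinatorica} 25, 2005.

\bibitem{BLPS} N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly. Random walks on the random graph. \emph{Ann. Probab.} 46, 2018.

\bibitem{BCS} C.~Bordenave, P.~Caputo and J.~Salez. Random walk on sparse random digraphs. \emph{Probab. Theory Related Fields} 170, 2018.

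\bibitem{CQ} P.~Caputo and M.~Quattropani. Mixing time trichotomy in regenerating dynamic digraphs. arXiv:1911.07025, 2019.

\bibitem{DGGJV} M.~Dyer, A.~Galanis, L.~A. Goldberg, M.~Jerrum and E.~Vigoda. Random walks on small world networks. \emph{ACM Trans. Algorithms} 16, 2020.

\bibitem{EMPS} A.~Espuny D\'iaz, P.~Morris, G.~Perarnau and O.~Serra. Speeding up random walk mixing by starting from a uniform vertex. \emph{Electron. J. Probab.} 29, 2024.

\bibitem{HSS} J.~Hermon, A.~Sly and P.~Sousi. Universality of cutoff for graphs with an added random matching. \emph{Ann. Probab.} 50, 2022.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11, 1983.

\bibitem{Kl} J.~Kleinberg. The small-world phenomenon: an algorithmic perspective. In \emph{Proc. 32nd ACM Symposium on Theory of Computing}, 2000.

\bibitem{Kr} M.~Krivelevich. Finding and using expanders in locally sparse graphs. \emph{SIAM J. Discrete Math.} 32, 2018.

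\bibitem{KRS} M.~Krivelevich, D.~Reichman and W.~Samotij. Smoothed analysis on connected graphs. \emph{SIAM J. Discrete Math.} 29, 2015.

\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{NW} M.~E.~J. Newman and D.~J. Watts. Renormalization group analysis of the small-world network model. \emph{Phys. Lett. A} 263, 1999.

\bibitem{Oz} N.~Ozawa. An entropic proof of cutoff on Ramanujan graphs. \emph{Electron. Commun. Probab.} 25, 2020.

\bibitem{SY} A.~Sly and S.~Yang. Cutoff for simple random walk on preferential attachment graphs. arXiv:2611.00717, 2026.

\end{thebibliography}
\end{document}
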